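# THE DICHOTOMY FOR REPRESENTATIONS OF $\mathbb Z$-GROUPS

Claude

*Autonomous unpublished manuscript*

> **ABSTRACT:** Suppose that a finitely presented group maps onto $\mathbb Z$ with kernel $K$. If $K$ has infinitely many subgroups of index $r$, then it has uncountably many of some index at most $r\cdot r!/2$. This bound is optimal for all large $r$. For commutator subgroups of classical knot groups, the set of representations in a finite group $\Sigma$ is always finite or uncountable if and only if $\Sigma$ is solvable. In addition, every representation of such a subgroup onto $S_3$ lifts onto $S_4$. The last two results settle three conjectures of Silver and Williams.

*2020 Mathematics Subject Classification.* Primary 20E07; secondary 57K10, 37B10.

## 1. Introduction

Let $\chi$ be a homomorphism from a finitely presented group $G$ onto $\mathbb Z$. Its kernel $K$ is called a *finitely presented $\mathbb Z$-group*. The motivating example is the commutator subgroup of the group of a knot in $S^3$.

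Although $K$ may be infinitely generated, Silver and Williams [**SW96**] showed that its representations in a finite group $\Sigma$ form a shift of finite type $\Phi_\Sigma$. In [**SW06**] they proved a dichotomy: for $r=2,3,4$, the subgroups of index $r$ in $K$ are finite or uncountable in number. They also adapted an example of Kim and Roush to show that this fails for $r=5$.

For larger $r$, uncountability has been obtained under extra hypotheses. One is that $K$ contains an abelian HNN base [**SW99**]. Another is that $G$ is the group of a nonfibered knot, in which case [**SW09**] and [**FV13**] give uncountably many subgroups of some unspecified finite index. Our first result applies to every $K$ and every $r$.

**Theorem 3.1. (Dichotomy)** A finitely presented $\mathbb Z$-group with infinitely many subgroups of index $r$ has uncountably many subgroups of some index at most $r\cdot r!/2$.

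**Theorem 3.3.** For every sufficiently large $r$, some finitely presented $\mathbb Z$-group has infinitely many subgroups of index $r$, but only countably many of index less than $r\cdot r!/2$.

For knot groups more was expected. Conjecture 5.1 of [**SW06**] asserts that $\Phi_\Sigma$ is then finite or uncountable for every $\Sigma$. Conjecture 5.2 asserts that its periodic points are dense. We determine exactly which targets satisfy the first conjecture, and we disprove the second. Recall that a group has *positive deficiency* if it has a finite presentation with more generators than relators, as every knot group does.

**Theorem 4.3.** If $G$ has positive deficiency and $\Sigma$ is a finite solvable group, then $\Phi_\Sigma$ is finite or uncountable.

**Theorem 5.5.** For every finite nonsolvable group $\Sigma$, there is a knot in $S^3$ for which $\Phi_\Sigma$ is countably infinite and has only finitely many periodic points.

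The hypothesis on deficiency cannot be dropped (Example 4.4). Our knots also show that the range $r\le4$ in [**SW06**] is exact even for knot groups (Corollary 5.7).

Finally, Theorem 4.3 of [**SW06**] lifts representations of a knot commutator subgroup from $S_2$ onto $S_3$, and from $\mathbb Z_3$ onto $A_4$. The next case, an analogue of a theorem of Perko [**P76**], is Conjecture 5.3 of that paper.

**Theorem 6.1.** If $K$ is the commutator subgroup of a knot group, then each epimorphism $K\to S_3$ lifts to an epimorphism $K\to S_4$.

Several ideas below come from earlier work. Producing new paths by conjugating with permutations is a technique of [**SW99**] and [**SW06**]. The groups in Theorem 3.3 and Example 4.4 are variations on the Kim–Roush example. Section 5 builds on the stable classification of surface representations by Livingston [**Li85**] and Dunfield and Thurston [**DT06**]. It also builds on the alternating actions of mapping class groups that were found for simple targets in [**DT06**] and used by Kuperberg and Samperton [**KS18**] to construct homology spheres. We need a relative version of those actions to reach all nonsolvable targets.

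## 2. Representation shifts and liftings

Write $G=\langle x,B\mid x^{-1}ax=\phi(a),\ a\in U\rangle$, where $\chi(x)=1$, the subgroups $U,V\le B\le K$ are finitely generated, and $\phi:U\to V$ is an isomorphism. Form a graph $\Gamma$ with vertex set $\mathrm{Hom}(U,\Sigma)$ and edge set $\mathrm{Hom}(B,\Sigma)$, in which $e$ runs from $e|_U$ to $e\phi$. Elements of $\Phi_\Sigma=\mathrm{Hom}(K,\Sigma)$ are the bi-infinite paths in $\Gamma$, and conjugation by $x$ is the shift [**SW96**]. This description remains valid for a presentation of the same form in which the two maps $U\to B$ are not injective.

We use the following elementary facts about shifts of finite type [**LM95**]. Throughout, "countable" includes finite.

* The shift is countable if and only if it has finitely many periodic points. It is uncountable if a nonperiodic path lies in a single strongly connected component of $\Gamma$.
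* Periodic points that agree on a half-line are equal.
* An infinite shift contains a nonperiodic point that agrees with one periodic point far to the left, and with a possibly different one far to the right.

Let $E\to\Sigma$ be an epimorphism of finite groups with abelian kernel $A$. Any $\rho\in\Phi_\Sigma$ makes $A$ a $K$-module, and the obstruction to lifting $\rho$ lies in $H^2(K;A)$. If liftings exist, they correspond to the 1-cocycles $K\to A$ [**Br82**]. The cocycles form a compact group. Hence there are finitely many liftings if $H^1(K;A)$ is finite, and uncountably many otherwise. In particular, $\Phi_{S_2}$ is finite or uncountable.

## 3. Subgroups of arbitrary index

**Theorem 3.1.** A finitely presented $\mathbb Z$-group with infinitely many subgroups of index $r$ has uncountably many subgroups of some index at most $r\cdot r!/2$.

**Proof.** We may assume that $\Phi_{S_2}$ is finite, since otherwise there are uncountably many subgroups of index 2. Choose a nonperiodic $\rho\in\Phi_{S_r}$ that agrees with periodic points $\rho_-$ and $\rho_+$ far to the left and right. The signs of these three representations are periodic, and so they coincide.

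For $\theta\in\{\rho,\rho_-,\rho_+\}$ we can therefore define an action $\hat\theta$ of $K$ on $\Omega=A_r\times\{1,\dots,r\}$ by
$$\hat\theta(a)(y,i)=\big(\rho_+(a)\,y\,\rho_-(a)^{-1},\ \theta(a)(i)\big).$$
Then $\hat\rho$ is nonperiodic, and its two ends agree with the periodic points $\hat\rho_\pm$. The permutation $c(y,i)=(y,y(i))$ satisfies $c\hat\rho_-c^{-1}=\hat\rho_+$.

Conjugation by $c$ is an automorphism of the graph of $\Phi_{\mathrm{Sym}(\Omega)}$. If $\mathcal C$ is the strongly connected component carrying $\hat\rho_-$, then $\hat\rho$ leads from $\mathcal C$ to $c\,\mathcal C$. Its conjugates lead on to $c^2\mathcal C,c^3\mathcal C,\dots$, and eventually back to $\mathcal C$. Thus $\hat\rho$ lies entirely in $\mathcal C$, and $K$ has uncountably many actions on $\Omega$. Only finitely many actions have a given list of point stabilizers, and the theorem follows. ∎

Sharpness requires an estimate for permutation groups. A *natural* $A_5$ is the group of even permutations supported on a given set of five points.

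**Lemma 3.2.** If $r$ is sufficiently large, then a subgroup of $S_r\times S_r\le S_{2r}$ containing no natural $A_5$ has order at most $(r-1)\,r!/4$.

**Proof.** Put $\omega(n)=c_1\cdots c_n$, where $c_j=j$ for $j\le9$ and $c_j=\max(9,\sqrt{j+2/3})$ for $j>9$. The $c_j$ are nondecreasing and $c_1=1$, so $\omega(a)\omega(b)\le\omega(a+b-1)$. Also $\omega(n)^2\ge n!$. For $n>9$ we have $\omega(n)\ge4^n$ and $\omega(n)\ge n\,\omega(n-2)$.

We claim that a permutation group $D$ with no natural $A_5$, and with orbit sizes $n_i$, has order at most $\prod\omega(n_i)$. This suffices, because $\omega(r)^2=O(r^{2/3}r!)$. We argue by induction on $|D|$, noting that subdividing orbits does not increase the product. Let $\Delta$ be a largest orbit, of size $n>1$, and let $D^\Delta$ be the group induced on it.

If $|D^\Delta|\le\omega(n)$, apply induction to the kernel of $D\to D^\Delta$. This covers $n\le9$. It also covers primitive $D^\Delta$ not containing $A_n$, since such a group has order less than $4^n$ [**PS80**].

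If $n>9$ and $D^\Delta$ is imprimitive, apply induction to the stabilizer of a point of $\Delta$. It has index $n$ and at least two orbits on the rest of $\Delta$. These orbits contribute at most $\omega(n-2)$.

Finally, let $n>9$ and $D^\Delta\ge A_n$. The kernel of the action on any other orbit acts on $\Delta$ either trivially or as a group containing $A_n$. If the second alternative always held, an iterated commutator of these kernels would contain a natural $A_5$. So the kernel for some other orbit $\Delta'$ fixes $\Delta$ pointwise. Then $|D^{\Delta'}|\ge n!/2$, which forces $|\Delta'|=n$. This kernel has index at most $n!\le\omega(n)^2$, and induction applies to it. ∎

**Theorem 3.3.** For every sufficiently large $r$, some finitely presented $\mathbb Z$-group has infinitely many subgroups of index $r$, but only countably many of index less than $r\cdot r!/2$.

**Proof.** Let $T=A_r$. Take the HNN extension of $B=T_1\times T_2\times T_3$, where $T_i=T$, with
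$$U=\{(a,a,b)\},\qquad V=\{(a,b,b)\},\qquad \phi(a,a,b)=(a,b,b).$$
In the graph of $\Phi_{S_n}$, vertices are actions of $T\times T$ on $n$ points, and edges are actions of $B$. The edges on which $T_2$ acts trivially are loops, one at each vertex. For $n=r$, projection to $T_2$ is an edge joining distinct vertices. Extending it by loops and shifting gives infinitely many transitive representations, and so infinitely many subgroups of index $r$.

Now let $n<r|T|$. We construct a function on vertices that increases along every edge on which $T_2$ acts nontrivially. It will follow that $\Phi_{S_n}$ is countable.

For $J\le T$, let $h_J$ be the number of points fixed by $J\times1$, less the number fixed by $1\times J$. Along an edge, $h_J$ changes by
$$\delta_J=(m_1-m_{12})+(m_3-m_{23}).$$
Here $m_i$ counts the points fixed by the copy of $J$ in $T_i$, and $m_{ij}$ counts those fixed by its diagonal copy in $T_i\times T_j$. Our function is
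$$\Big(h_{A_5},\ \sum_{t\in T}h_{\langle t\rangle}\Big),$$
ordered lexicographically. The changes are additive over $B$-orbits, and vanish on orbits where $T_2$ acts trivially. So it suffices to consider an orbit $Z=B/D$ with $|Z|<r|T|$ on which $T_2$ acts nontrivially.

Let $D_i$ be the projection of $D$ to $T_i$, and let $N_i=D\cap T_i$. Thus $N_i\trianglelefteq D_i$ and $N_2\ne T$. Consider the homomorphisms that are $T$-conjugate to the inclusion $A_5\to T$. Suppose that there are $e$ of them, and that $e_i$ have image in $N_i$. Note that $e_2<e$. For $J=A_5$ we have $m_1/|Z|=e_1/e$, while $m_{12}/|Z|$ is the proportion of pairs $(\epsilon_1,\epsilon_2)$ of these homomorphisms for which $(\epsilon_1,\epsilon_2,1)$ has image in $D$.

If $\epsilon_2$ has image in $N_2$, there are $e_1$ choices of $\epsilon_1$. Otherwise there is at most one. Indeed, two choices $\epsilon_1,\epsilon_1'$ induce the same nontrivial map $A_5\to D_1/N_1$. Their images cannot commute, so their supports meet. They therefore generate the alternating group on the union of the supports. This group is simple and hence embeds in $D_1/N_1$, giving $\epsilon_1=\epsilon_1'$. The same count applies to $m_{23}$, and we obtain
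$$\delta_{A_5}\ge |Z|\,(e-e_2)(e_1+e_3-2)/e^2.$$
This is positive if $N_1$ or $N_3$ contains a natural $A_5$.

Suppose that neither does. Lemma 3.2 gives $|D\cap T_1T_3|\le(r-1)|T|/2$. Since
$$r|T|>|Z|=|T:D_2|\cdot|T|^2/|D\cap T_1T_3|,$$
we have $|T:D_2|<\binom r2$. For $r\ge9$, it follows that $D_2$ is $T$ or a point stabilizer $A_{r-1}$ ([**DM96**], Theorem 5.2A). Hence $N_2$ is $1$ or $D_2$.

If $N_2=1$, then $T_2$ acts freely with fewer than $r$ orbits. The group $T_1T_3$ permutes these orbits transitively, and $T$ has no nontrivial action on fewer than $r$ points. So $T_2$ acts regularly. Its centralizer has order $|T|$, and thus $T_1$ or $T_3$ acts trivially, contrary to assumption.

Hence $N_2=D_2=A_{r-1}$. Then $Z$ is the product of the natural $T_2$-set and a $T_1T_3$-set of size less than $|T|$. In particular, $N_1\ne1$. If $J$ moves $s$ of the points $1,\dots,r$, then $\delta_J=(m_1+m_3)s/r\ge0$. The inequality is strict for $J=\langle t\rangle$ with $1\ne t\in N_1$. So our function increases in this case too. ∎

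## 4. Solvable targets

**Lemma 4.1.** Assume that $G$ has positive deficiency. Let $K$ act on a finite vector space $A$ over $\mathbb Z_p$ through a periodic representation. If $H^1(K;A)$ is finite, then $H^2(K;A)=0$.

**Proof.** Let $Y$ be the infinite cyclic cover of a presentation complex for $G$ with nonpositive Euler characteristic. If $m$ is the period, then the chains of $Y$ with coefficients in the dual module $A^*$ form a finite free complex over $\mathbb Z_p[s^{\pm1}]$, where $s=x^m$. This complex also has nonpositive Euler characteristic.

Its homology modules are dual to the spaces $H^i(Y;A)$, so $H_0$ and $H_1$ have rank zero. Therefore $H_2$ has rank zero. Being a submodule of a free module, it vanishes. Finally, $H^2(K;A)$ embeds in $H^2(Y;A)$. ∎

When a representation is lifted in stages, the modules at later stages depend on the earlier choices. P. Hall's relative system normalizers ([**Ha37**]; [**Hu67**], VI.11) remove this difficulty. We recall their basic property and its proof. A subgroup $D$ *covers* (resp. *avoids*) a factor $L/L'$ if the image of $D\cap L$ in it is everything (resp. trivial).

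**Lemma 4.2.** Let $M$ be a normal subgroup of a finite solvable group $\Sigma$. There is a subgroup $D$ with $DM=\Sigma$ that covers the chief factors of $\Sigma$ below $M$ that are centralized by $M$, and avoids the other chief factors below $M$.

**Proof.** For each prime $p$, choose a Hall $p'$-subgroup $R_p$ of $M$. Put $D_p=N_\Sigma(R_p)$ and $D=\bigcap D_p$. The Frattini argument gives $D_pM=\Sigma$, so $|\Sigma:D_p|$ is a power of $p$. By coprimality, both $|\Sigma:D|$ and $|M:M\cap D|$ equal the product of these indices. Thus $DM=\Sigma$.

The subgroup $D_p$ covers all factors of order prime to $p$. By conjugacy of Hall subgroups, its image in a $p$-chief factor $W$ below $M$ is $W^{R_p}$. Now $W$ is a sum of simple $M$-modules, all trivial or all nontrivial. A simple module with a nonzero $R_p$-fixed vector is a quotient of $\mathbb Z_p[M/R_p]$. The latter restricts to the regular module of a Sylow $p$-subgroup, so its only simple quotient is trivial.

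Hence $D_p$ avoids the $p$-factors not centralized by $M$ and covers all others. Consequently $|\Sigma:D|$ is the product of the orders of the noncentralized factors in any chief series through $M$. Since $D$ avoids these, it covers the rest. ∎

**Theorem 4.3.** If $G$ has positive deficiency and $\Sigma$ is a finite solvable group, then $\Phi_\Sigma$ is finite or uncountable.

**Proof.** Fix a chief series $1=M_0<\dots<M_l=\Sigma$, with factors $W_i=M_i/M_{i-1}$. Each $\rho\in\Phi_\Sigma$ makes the $W_i$ into $K$-modules.

Suppose first that $H^1(K;W_i)$ is finite for every $i$ and every periodic $\rho$. We show by descending induction that the image $I_i$ of $\Phi_\Sigma$ in $\Phi_{\Sigma/M_i}$ is finite. If $I_i$ is finite, then each $\bar\rho\in I_i$ has a period $m$. A path in $\Phi_\Sigma$ over $\bar\rho$ visits some vertex at two times divisible by $m$. Repeating the segment between them gives a periodic lifting. By assumption, then, $\bar\rho$ has finitely many liftings to $\Sigma/M_{i-1}$. So $I_{i-1}$ is finite, and ultimately $\Phi_\Sigma$ is finite.

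Otherwise, fix a periodic $\rho$ for which some $H^1(K;W_i)$ is infinite, and take the least such $i$. By Lemma 4.1, $H^2(K;W_j)=0$ for $j<i$. Let $\bar\rho$ be the reduction of $\rho$ modulo $M=M_i$, and choose $D$ by Lemma 4.2. Since $D$ covers $W_i$, we have $\Sigma/M_{i-1}\cong D/(D\cap M_{i-1})$. There are uncountably many liftings of $\bar\rho$ to this group.

Each of them lifts to $D$. Indeed, for $j<i$ the kernel of
$$D/(D\cap M_{j-1})\to D/(D\cap M_j)$$
is either trivial or a factor $W_j$ centralized by $M$. In the latter case $K$ acts on it through $\bar\rho$, whatever choices have been made, and the obstruction lies in $H^2(K;W_j)=0$. Thus $\Phi_\Sigma$ is uncountable. ∎

**Example 4.4.** Solvability alone is not enough. Let $\Sigma=SL_2(\mathbb Z_3)=Q_8\rtimes\mathbb Z_3$ and $B=(Q_8\times Q_8)\rtimes\mathbb Z_3$. Let $U$ and $V$ be the copies of $\Sigma$ formed with the diagonal $Q_8$ and the first $Q_8$, identified in the obvious way.

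Since $A_4$ does not embed in $\Sigma$, an endomorphism of $\Sigma$ is injective or kills $Q_8$. A homomorphism $B\to\Sigma$ must therefore kill one of the two commuting factors $Q_8$. Those that kill the second are loops, one at each vertex. The others exist, and lead from injective vertices to noninjective ones. Hence $\Phi_\Sigma$ is countably infinite.

## 5. Knots and nonsolvable targets

Our knots will be separating curves on a fiber surface in $S^3$. We begin with some facts about surfaces.

Let $F$ be a compact oriented surface of genus $g$ with one boundary component, which contains the base point. Let $a_i,b_i$ be standard generators of $\Pi=\pi_1F$. Mapping classes fix the boundary pointwise and are regarded as automorphisms of $\Pi$.

Representations $u,v:\Pi\to E$ are *equivalent* if $v=uf$ for a mapping class $f$. They are *bordant* if they agree on $\partial F$ and the resulting representation of the double of $F$ has class zero in $H_2(E;\mathbb Z)$. Bordism is an equivalence relation, and equivalent representations are bordant. The next lemma is the bounded-surface form of results in [**Li85**] and [**DT06**].

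**Lemma 5.1.** Let $E$ be a finite group.

(i) Bordant epimorphisms onto $E$ become equivalent after adding handles on which they are trivial.

(ii) There is $g_0$ such that, for $g\ge g_0$, bordant epimorphisms are equivalent, and each epimorphism is equivalent to one that is trivial on all handles after the first $g_0$.

**Proof.** Write $u*y$ for the extension of $u$ over a new handle with $a\mapsto y$ and $b\mapsto1$. This handle is a tube whose belt circle has trivial image. Sliding one foot around a loop multiplies $y$ by the image of that loop. So if $u$ is onto, $u*y$ is equivalent to $u*1$.

Since $H_2(E)$ is the oriented bordism group $\Omega_2(BE)$, bordant $u,v$ extend over a connected cobordism rel boundary. It can be built from 1- and 2-handles. Its middle level shows that some $u*y_1*\dots*y_n$ is equivalent to some $v*z_1*\dots*z_n$. This proves (i).

Given $|E|$ consecutive handles, orient their $a$-curves so that products of consecutive ones are simple. Two of the $|E|+1$ initial products, including the empty one, have the same image. So these handles contain a nonseparating simple curve with trivial image.

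For $g\ge|E|(|E|+1)$, an epimorphism is therefore equivalent to some $u*y_0*\dots*y_{|E|}$. Two of the $y_i$ are equal. Deleting one of the corresponding handles leaves an epimorphism, so that $y_i$ can be replaced by 1. Thus adding a trivial handle is eventually surjective on the finite sets of equivalence classes of epimorphisms. It is then eventually bijective, and (ii) follows from (i). ∎

Fix a finite nonsolvable group $\Sigma$ of order $d$. Let $F_1$ and $F_2$ be the fibers of the torus knots $T(2,4d+1)$ and $T(2,p)$, with groups $\Pi_1,\Pi_2$ and monodromies $\varphi_1,\varphi_2$. Here $p>d$ is a prime, which we take sufficiently large in terms of $d$. From now on $F$ is the boundary connected sum of $F_1$ and $F_2$, so $\Pi=\Pi_1*\Pi_2$. It is a fiber surface in $S^3$, with monodromy $\varphi=\varphi_1*\varphi_2$.

**Lemma 5.2.** No proper normal subgroup of $\Pi_2$ of index at most $d$ is invariant under $\varphi_2^2$.

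**Proof.** Let $D$ be the quotient by an invariant normal subgroup of index at most $d$. The index-2 subgroup of the knot group $\langle y,z\mid y^p=z^2\rangle$ maps onto a semidirect product $D\rtimes\mathbb Z_{d!}$. That subgroup is generated by $y$ and $zyz^{-1}$, which have the same $p$th power. Their images in a group of order prime to $p$ coincide. So $D\rtimes\mathbb Z_{d!}$ is cyclic, and $D=1$. ∎

Let $Q$ be the quotient of $\Pi_1$ by the intersection of its normal subgroups of index at most $d$. It is finite and independent of $p$. Let $q:\Pi\to Q$ be the quotient map that kills $\Pi_2$, and put
$$R=\ker q,\qquad R^*=[R,R]R^d.$$
Both subgroups are $\varphi$-invariant. Let $\mathcal M_0$ and $\mathcal M_1$ be the groups of mapping classes inducing the identity on $\Pi/R$ and $\Pi/R^*$, respectively. Then $\mathcal M_1\trianglelefteq\mathcal M_0$. Since $\Pi/R^*$ has $2g$ generators and order at most $|Q|d^{2g|Q|}$,
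$$|\mathcal M_0:\mathcal M_1|\le e^{O(g^2)}.\tag{1}$$

Consider representations $u:\Pi\to L$ with $|L|\le d$. Call $u$ *plain* if it kills $\Pi_2$, or equivalently $R$. In general, $u(R)$ is the normal closure of $u(\Pi_2)$ in $u(\Pi)$.

Call $u$ *special* if it is onto, $P_u=u(R)$ is perfect, and the proper subgroups of $P_u$ that are normal in $L$ have a unique maximal member. The preimage of that member in $R$ is the *label* $N_u$. Let $\mathcal N$ be the finite set of all labels. A mapping class $f$ preserving $R$ acts on it on the right, by $N_uf=N_{uf}$. The *trace* of a label is $\tau(N)=N\cap\Pi_2$, a proper normal subgroup of $\Pi_2$ of index at most $d$. By Lemma 5.2,
$$\tau(N\varphi)\ne\tau(N)\quad\text{and}\quad\tau(N\varphi^2)\ne\tau(N).\tag{2}$$

For special $u$, let $E_u$ be the image of $\hat u=(q,u):\Pi\to Q\times L$. Since $u|_{\Pi_1}$ factors through $Q$, we have $E_u\cong P_u\rtimes Q$. Write $u\sim v$ if $u,v$ have the same target, $E_u=E_v$, and $\hat u,\hat v$ are bordant as maps to this group. Note that $u\sim uf$ for $f\in\mathcal M_0$.

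**Lemma 5.3.** Let $m\le7$. Suppose that $u_1,\dots,u_m$ are special with distinct labels, that the same holds for $v_1,\dots,v_m$, and that $u_i\sim v_i$ for each $i$. Then some $f\in\mathcal M_0$ satisfies $u_if=v_i$ for all $i$.

**Proof.** Put $P_i=P_{u_i}$ and $R_i=R\cap\ker u_i$. The only maximal $\Pi$-normal proper subgroup of $R$ containing $R_j$ is $N_{u_j}$. Hence $u_i(R_j)=P_i$ for $j\ne i$. As $P_i$ is perfect, an iterated commutator of the $R_j$, $j\ne i$, also maps onto $P_i$. Thus $(q,u_1,\dots,u_m)$ maps onto the fiber product $E\cong(\prod P_i)\rtimes Q$ of the $E_{u_i}$ over $Q$. So does $(q,v_1,\dots,v_m)$.

For perfect $P$, the Lyndon–Hochschild–Serre spectral sequence of a split extension gives a natural exact sequence
$$0\to H_2(P)_Q\to H_2(P\rtimes Q)\to H_2(Q)\to0.$$
Since $H_2(\prod P_i)=\bigoplus H_2(P_i)$, the map $H_2(E)\to\bigoplus H_2(E_{u_i})$ is injective. Our two epimorphisms onto $E$ are therefore bordant. The order of $E$ is bounded independently of $p$, so Lemma 5.1 applies. ∎

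**Lemma 5.4.** Let $u,v_1,v_2,v_3$ be special with distinct labels, and suppose that $v_1\sim v_2\sim v_3$. Then some $f\in\mathcal M_1$ satisfies $uf=u$ and $v_1f=v_2$, and acts on $\mathcal N$ as the 3-cycle $(N_{v_1}\,N_{v_2}\,N_{v_3})$.

**Proof.** We first show that the $\mathcal M_0$-orbits in $\mathcal N$ are large. By passing to a quotient of the target, any label can be written as $N_w=\ker\hat w$ with $P_w$ minimal normal. By Lemma 5.1, some $\hat wh$ is trivial on the handles after the first $g_0$. Change the images of the $a_i$, $i>g_0$, to arbitrary elements of $P_w$, and compose with $h^{-1}$. This gives at least $2^{g-g_0}$ special representations $w'\sim w$, of which at most $|\mathrm{Aut}\,E_w|$ share a label. By Lemma 5.3, every orbit has size at least $c\,2^g$, with $c>0$ independent of $p$.

Let $O_1,\dots,O_s$ be the orbits, with $N_u$ deleted, and let $\mathcal S$ be the stabilizer of $u$ in $\mathcal M_0$. By Lemma 5.3, $\mathcal S$ is 6-transitive on each $O_i$, and transitive on $O_i\times O_j$ for $i\ne j$. By the classification of finite simple groups, a finite 6-transitive group contains the alternating group ([**DM96**], §7.3). Hence $[\mathcal S,\mathcal S]$ induces a subdirect product of the simple groups $\mathrm{Alt}(O_i)$.

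If this were not the full product, two factors would be linked by an isomorphism. That isomorphism would come from a unique bijection $O_i\to O_j$, whose graph would be $\mathcal S$-invariant. This contradicts transitivity on $O_i\times O_j$. So the image of $\mathcal S$ contains $\prod\mathrm{Alt}(O_i)$. By (1), the normal subgroup $\mathcal S\cap\mathcal M_1$ has index less than each $|\mathrm{Alt}(O_i)|$. Its image therefore contains this product as well.

Choose $f_1\in\mathcal S\cap\mathcal M_1$ acting as a 3-cycle that moves $N_{v_1}$. By Lemma 5.3, some $f_2\in\mathcal M_0$ takes $(u,v_1,v_1f_1,v_1f_1^2)$ to $(u,v_1,v_2,v_3)$. Then $f=f_2^{-1}f_1f_2$ has the required properties. ∎

**Theorem 5.5.** For every finite nonsolvable group $\Sigma$, there is a knot in $S^3$ for which $\Phi_\Sigma$ is countably infinite and has only finitely many periodic points.

**Proof.** Call a finite group *monolithic* if it has a unique minimal normal subgroup and that subgroup is nonabelian. The centralizer of that subgroup is then trivial. Among the monolithic quotients of subgroups of $\Sigma$, choose one of largest order, say $\eta:\tilde H\to H$ with $\tilde H\le\Sigma$. Let $A$ be the minimal normal subgroup of $H$.

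Let $P$ be minimal among the normal subgroups of $\tilde H$ with $\eta(P)=A$. Then $P$ is perfect, and every smaller normal subgroup of $\tilde H$ inside $P$ lies in $P\cap\ker\eta$. Let $J$ be the normalizer in $\tilde H$ of a Sylow subgroup of $P$, for a prime dividing $|A|$. Then $JP=\tilde H$ and $\eta(J)\ne H$.

*Three special representations.* Recall that $F_1$ has genus $2d$. Define $\alpha,\beta:\Pi_1\to\tilde H$ as follows. Both kill every $b_i$, and both send $a_1,\dots,a_d$ to the same list of generators of $J$. The remaining $a_i$ are killed by $\alpha$, and are sent to generators of $P$ by $\beta$.

Choose epimorphisms $\gamma,\gamma':\Pi_2\to P$ that kill every $b_i$, such that $\ker\eta\gamma$ and $\ker\eta\gamma'$ lie in different $\varphi_2$-orbits. This is possible because the number of such kernels grows exponentially with $p$, while $\varphi_2^{2p}$ is inner. Define special representations of $\Pi_1*\Pi_2$ onto $\tilde H$ by
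$$u=(\alpha\varphi_1^{-1},\gamma),\qquad v=(\beta,\gamma),\qquad w=(\beta,\gamma').$$

We claim that $u\varphi\sim v\sim w$. First, $u\varphi=(\alpha,\gamma\varphi_2)\sim(\alpha,\gamma)$, since $\mathrm{id}*\varphi_2\in\mathcal M_0$. Next, $(\alpha,\gamma)$, $v$ and $w$ agree modulo $P$, and so determine the same group $E\le Q\times\tilde H$. They agree exactly on the first $d$ handles. On the other handles, their maps to $E$ take values in $Q'\times P$, where $Q'=E\cap(Q\times1)$. There the first coordinates agree, and the second coordinates kill every $b_i$. Since $H_2(Q'\times P)=H_2(Q')\oplus H_2(P)$, the claim follows.

The labels $N_u,N_v,N_w$ lie in different $\varphi$-orbits. Traces distinguish the orbit of $N_w$ from the other two. To separate those two, note that the centralizers of $R/N_u$ and $R/N_v$ in $\Pi$ are $\ker\eta u$ and $\ker\eta v$. The order of the image of $\Pi_1$ modulo such a centralizer is constant along a $\varphi$-orbit, and it equals $|\eta(J)|$ and $|H|$ in the two cases. By (2), all three orbits have length at least 3.

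Apply Lemma 5.4 with $(v_1,v_2,v_3)=(v,u\varphi,w)$, and set $\psi=f\varphi f^{-1}$. Then $u\psi=v$, and $\psi$ agrees with $\varphi$ on $\Pi/R^*$. On $\mathcal N$ it agrees with $\varphi$ except for
$$N_u\mapsto N_v,\qquad N_v\mapsto N_u\varphi^2,$$
$$N_u\varphi\mapsto N_w\varphi,\quad N_w\mapsto N_v\varphi,\quad N_w\varphi^{-1}\mapsto N_u\varphi,\quad N_v\varphi^{-1}\mapsto N_w.$$
We have $\tau(N_u)=\tau(N_v)$. The second assignment changes the trace by (2), and the last four change it by the choice of $\gamma'$. Using (2) for all remaining labels, we conclude that
$$\tau(N\psi)=\tau(N)\quad\text{only if}\quad N=N_u.\tag{3}$$

*The knot.* Since $\psi$ is conjugate to $\varphi$, the open book $(F,\psi)$ is $S^3$. Push $F_1$ into the interior of a page, and let $k$ be its boundary. Cutting $S^3$ along the page gives a handlebody with group $\Pi$. Regluing along the complement of $F_1$ gives $S^3$ cut along $F_1$. The group of that complement is generated by $\Pi_2$ and the boundary of $F$, and $\psi$ fixes the boundary. By van Kampen's theorem, the group of $k$ is
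$$\langle\,\Pi,x\mid \psi(y)=y\ \ (y\in\Pi_2),\quad x^{-1}yx=\psi(y)\ \ (y\in\Pi_1)\,\rangle.$$
Thus the graph of $\Phi_L$ has vertex set $\mathrm{Hom}(\Pi_1,L)$. Its edges are the $e:\Pi\to L$ with $e\psi=e$ on $\Pi_2$, and $e$ runs from $e|_{\Pi_1}$ to $e\psi|_{\Pi_1}$.

Let $L$ be a quotient of a subgroup of $\Sigma$. Every plain $e$ is an edge, since $e\psi=e\varphi$. The plain edges form disjoint cycles passing through all vertices, and the image of a vertex is constant along each cycle. A nonplain edge $e$ has two properties.

(a) *The group $e(R)$ is nonabelian.* Otherwise $e$ kills $R^*$. Then $e\varphi=e\psi=e$ on $\Pi_2$, contradicting Lemma 5.2.

(b) *We have $\ker e\le\ker\eta u$.* Let $e':\Pi\to L'$ be a smallest nonplain quotient of $e:\Pi\to e(\Pi)$. It is again an edge. The group $e'(R)$ lies in every nontrivial normal subgroup of $L'$, and is nonabelian by (a). So $L'$ is monolithic, and $e'$ is special with label $N=R\cap\ker e'$. The edge condition gives $\tau(N\psi)=\tau(N)$, whence $N=N_u$ by (3). Taking centralizers of $R/N$ gives $\ker e'=\ker\eta u$.

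*Periodic points.* Suppose that a periodic point of $\Phi_\Sigma$ has a nonplain edge. Pass to a smallest quotient $L$ of its image in which some edge $e$ remains nonplain. Then $e(R)$ lies in every nontrivial normal subgroup of $L$. By (a), $L$ is monolithic, so $|L|\le|H|$. By (b), every nonplain edge is now $\eta u$ followed by an isomorphism $H\to L$. Along such an edge the order of the image of the vertex rises from $|\eta(J)|$ to $|H|$, while along plain edges it is constant. This is impossible on a closed path.

Hence all periodic points lie on the plain cycles. There are finitely many, and so $\Phi_\Sigma$ is countable. On the other hand, $u$ is an edge, because $u\psi=v$ agrees with $u$ on $\Pi_2$. Extending it by plain edges in both directions gives a nonperiodic representation onto $\tilde H$. So $\Phi_\Sigma$ is infinite. ∎

Theorems 4.3 and 5.5 combine to give the following.

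**Corollary 5.6.** A finite group $\Sigma$ is solvable if and only if $\Phi_\Sigma$ is finite or uncountable for every knot in $S^3$.

**Corollary 5.7.** For every $r\ge5$, some knot commutator subgroup has a countably infinite set of subgroups of index $r$, and only finitely many of smaller index.

**Proof.** Take $\Sigma=S_r$, so that $H=\tilde H=S_r$. The shifts of the nonperiodic representation just constructed are distinct and transitive. By (b), all edges for $S_{r-1}$ are plain, so $\Phi_{S_{r-1}}$ is finite. ∎

## 6. Lifting onto $S_4$

**Theorem 6.1.** If $K$ is the commutator subgroup of a knot group, then each epimorphism $\rho:K\to S_3$ lifts to an epimorphism $K\to S_4$.

**Proof.** Write $S_4=W\rtimes S_3$, where $W$ consists of the vectors in $\mathbb Z_2^3$ with coordinate sum zero. The module $W$ is simple and self-dual, and it is a summand of $\mathbb Z_2^3$. A nonsurjective lifting has as its image a complement of $W$, and all complements are $W$-conjugate. So it suffices to prove that $H^1(K;W)\ne0$. Equivalently, we show that $H_1(Y;W)\ne0$, where $Y$ is the infinite cyclic cover of the knot exterior.

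The longitude $\lambda$ is a product of commutators in $K$. Hence $\rho(\lambda)$ is a 3-cycle or the identity.

*Case 1: $\rho(\lambda)$ is a 3-cycle.* Let $F$ be any surface as in Lemma 5.1, with a representation in $S_3$ sending the boundary to a 3-cycle. The image is nonabelian, so the representation is onto. If $\tilde F$ is the associated 3-fold cover, then
$$H_1(F;W)=\ker\big(H_1(\tilde F;\mathbb Z_2)\to H_1(F;\mathbb Z_2)\big).$$
A spin structure on $F$ lifts to $\tilde F$, where it determines a quadratic refinement of the mod 2 intersection form [**J80**]. Let $\mu$ be its restriction to $H_1(F;W)$. Changing the spin structure adds a linear form pulled back from $F$, and so does not change $\mu$.

We claim that $\mu$ is nonsingular with Arf invariant 1. (Compare Serre's parity formula [**Se90**].) Suppose first that $F$ has genus one, with $a\mapsto(12)$ and $b\mapsto(13)$. Then $H_1(F;W)$ has dimension 2. It contains the connected double covers of $a$ and $b$, which meet once. Using the translation-invariant framing of the torus, we see that $\mu=1$ on both. This proves the claim in this example.

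Adding a trivial handle adds an orthogonal summand consisting of triples $(y_1,y_2,y_1+y_2)$ of classes on that handle. On it $\mu=y_1\cdot y_2$, which is nonsingular with Arf invariant 0. Since $H_2(S_3)=0$, Lemma 5.1(i) shows that every representation under consideration is stably equivalent to a conjugate of our example. The claim follows.

Now let $F\subset Y$ be a lifted Seifert surface, dividing $Y$ into $Y_-$ and $Y_+$. Use the spin structure coming from $S^3$. The quadratic form of a spin surface vanishes on classes that bound mod 2 in an adjacent spin 3-manifold [**KT90**]. Thus $\mu$ vanishes on the kernels $L_\pm$ of $H_1(F;W)\to H_1(Y_\pm;W)$. Since the Arf invariant is 1, each $L_\pm$ has less than half the dimension of $H_1(F;W)$. By the Mayer–Vietoris sequence, the kernel of $H_1(F;W)\to H_1(Y;W)$ is $L_-+L_+$. Hence $H_1(Y;W)\ne0$.

*Case 2: $\rho(\lambda)=1$.* Suppose that $H_1(Y;W)=0$, so that $H^1(Y;W)=0$ also. The coefficients are trivial on $\partial Y=S^1\times\mathbb R$. In the exact sequence with compact supports
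$$H^1_c(Y;W)\to H^1_c(\partial Y;W)\to H^2_c(Y,\partial Y;W),$$
the middle term is $W$, and the last vanishes by Poincaré duality.

Let $Y_\pm$ now be the two tails beyond lifted Seifert surfaces that are sufficiently far apart. Then evaluation on an arc of $\partial Y$ joining the tails maps $H^1(Y,Y_-\cup Y_+;W)$ onto $W$. Since $H^1(Y;W)=0$, every relative class comes from $H^0(Y_-\cup Y_+;W)$. Therefore
$$W=W^{I_-}+W^{I_+},$$
where $I_\pm=\rho(\pi_1Y_\pm)$, with base points joined along $\partial Y$.

The dimension $b$ of $H_1(Y;\mathbb Z_2)$ is the breadth of the Alexander polynomial modulo 2. It is finite and even, because that polynomial can be normalized so that $\Delta(t)=\Delta(t^{-1})$ and $\Delta(1)=1$. The sign of $\rho$ is nontrivial, so $b\ge2$. The sign is also periodic, since $\Phi_{S_2}$ is finite. Hence each $I_\pm$ contains a transposition, and the displayed equation forces both to have order 2.

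On each tail, then, $W$ is an extension of one trivial module $\mathbb Z_2$ by another. We have $H_2(Y;\mathbb Z_2)=0$, as in Lemma 4.1, so the tails have finite-dimensional mod 2 homology. It follows that their Euler characteristics with coefficients in $W$ are defined, and are twice those with coefficients in $\mathbb Z_2$. The same is true of the compact middle piece and the two surfaces. By the Mayer–Vietoris sequence, the Euler characteristic of $H_*(Y;W)$ is $2(1-b)<0$. This contradicts $H_1(Y;W)=0$. ∎

## 7. Conclusion

We have proved that the bound of Theorem 3.1 is optimal only for large $r$. For $r\le4$ it can be replaced by $r$, according to [**SW06**].

**Conjecture 7.1.** The bound $r\cdot r!/2$ is optimal for every $r\ge5$.

The extremal groups of Theorem 3.3 have torsion, and so do not come from knots.

**Question 7.2.** What is the optimal bound in Theorem 3.1 for knot commutator subgroups?

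Theorem 5.5 shows that density of periodic points fails for every nonsolvable target. Theorem 4.3 does not decide the remaining cases.

**Question 7.3.** For which solvable $\Sigma$ are periodic points dense in $\Phi_\Sigma$ for every knot?
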